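# Phase averaging and information exchange in collisional decoherence in one and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of the collisional decoherence of a heavy tracer particle can be attributed to phase averaging, optimizing over all decompositions of the thermal gas into independent wave packets. In one dimension phase averaging is the complete explanation only if the gas particles are perfectly reflected or perfectly transmitted. In three dimensions the answer depends on the width $R$ of the tracer state. For a narrow packet the share of phase averaging is at least one half for every central potential, and exactly one half for an isotropic packet and s-wave scattering. For wide packets it vanishes like $1/R$ for every short-range interaction, so that information exchange dominates however the gas is described. For weak s-wave scattering we obtain the sharp constant.

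## I. Introduction

The rate at which a dilute gas destroys spatial superpositions of a heavy particle is well established [1–4]. The mechanism is less clear. A collision may entangle the two particles, so that the gas particle measures the position of the tracer. It may also merely imprint a phase, which is random because the state of the gas particle is unknown. Both processes can produce the same master equation.

Kamleitner [5] compared them for a hard-core interaction in one dimension. He wrote the gas as a mixture of Gaussian wave packets and found that phase averaging dominates. He also noted that the measurement part depends on the chosen decomposition, and he left open whether the conclusion extends to three dimensions.

Two other lines of work bear on this question. An isotropic environment, inspected on its own, holds no record of the position of the scatterer [6, 7]. This does not exclude entanglement. Roszak and Cywiński [8] and Roszak [9] gave criteria for entanglement in pure dephasing, and showed that a system with more than two levels can become entangled even with a maximally mixed environment. These criteria do not say what part of the decoherence is due to entanglement.

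In this article we quantify that part. Let $\kappa$ be the largest share of the decoherence rate that any decomposition of the gas assigns to phase averaging. We prove the following.

1. In one dimension, $\kappa=1$ for an extended state if and only if reflection or transmission is perfect at each energy. For two sharp positions, $\kappa=1$ in one and in three dimensions.
2. In three dimensions, for a narrow packet and a central potential, $\kappa$ tends to a limit $\kappa_0\ge 1/2$. For an isotropic packet $\kappa_0<1$, and s-wave scattering gives exactly $1/2$.
3. In three dimensions, for packets of large width $R$, $\kappa$ is bounded above and below by multiples of $1/R$. For a uniform ball and weak s-wave scattering at wave number $k$, the share is asymptotically $3\pi/(4kR)$.

The first statement makes the finding of [5] exact and marks its limits. The other two answer the three-dimensional question.

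We use the model of independent, recoil-free collisions [2, 3]. This is the limit of light gas particles, in which the decoherence rates of [5] are derived. We set $\hbar=1$ and $\beta=1/k_BT_{\rm gas}$. A gas particle of mass $m_g$ and energy $E=k^2/2m_g$ has a directional state in $\mathfrak h$. For $d=3$ this is $L^2(S^2)$, with the measure $d\omega$ normalized to one. For $d=1$ it is $\mathbb C^2$, with $\omega=\pm1$. A gas of density $n_g$ sends in the flux

$$f(E)=\frac{n_g}{2\pi}\Big(\frac{2\pi\beta}{m_g}\Big)^{d/2}e^{-\beta E}$$

per unit energy in each channel.

Let $S(E)=1+T(E)$ be the scattering matrix for a tracer at the origin, with $T$ not identically zero. We assume that $T$ is continuous in trace norm for $E>0$. In three dimensions we also assume that its spectral decomposition satisfies

$$T=\sum_n t_n|v_n\rangle\langle v_n|,\qquad \sum_n|t_n|\,|v_n(\omega)|^2\le\tau(E),\tag{1}$$

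where $\tau$ is bounded by a polynomial. For a central potential one can take $\tau=2\sum_l(2l+1)|\sin\delta_l|$. Hard spheres are an example.

Put $e_x(\omega)=e^{-ik\omega\cdot x}$. A tracer at $x$ scatters with $S_x=e_xS\bar e_x=1+T_x$. A gas particle in the normalized state $\Phi$ therefore multiplies the coherence between $x$ and $y$ by

$$c_\Phi(x,y)=\int dE\,\langle\Phi(E)|W_{xy}|\Phi(E)\rangle,\qquad W_{xy}=S_x^\dagger S_y .\tag{2}$$

As in [5], a modulus $|c|<1$ signals a measurement, while the argument of $c$ is the imprinted phase.

## II. Remarks about decompositions of the gas

By a *decomposition* we mean a Poisson stream of wave packets $\Phi$, with rate measure $N$, that reproduces the thermal flux:

$$\int|\Phi(E)\rangle\langle\Phi(E)|\,dN=f(E)\,\mathbb 1 .\tag{3}$$

The shape of the packets is arbitrary. In one run of duration $t$ the coherence is multiplied by $\prod c_\Phi$. The mean of this product is $\exp[-t\int(1-c)\,dN]$. An observer who knows the incoming packets can correct for the phase, and is left with the mean modulus $\exp[-t\int(1-|c|)\,dN]$.

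Let $\mathbb E$ denote the average over the pairs $(x,y)$ of interest, with distribution $\mu$. For a state $\psi$ we take $\mu=|\psi|^2\otimes|\psi|^2$. For the interference of two packets we take $\mu=|\psi_a|^2\otimes|\psi_b|^2$. The decoherence rate splits into information exchange and phase averaging:

$$\Gamma=\mathbb E\!\int(1-\mathrm{Re}\,c)\,dN=\mathbb E\!\int(1-|c|)\,dN+\mathbb E\!\int F(c)\,dN,\qquad F(c)=|c|-\mathrm{Re}\,c .$$

By Eq. (3), $\Gamma$ does not depend on $N$. We define

$$\kappa=\frac1\Gamma\,\sup_N\ \mathbb E\!\int F(c)\,dN .\tag{4}$$

The remainder $(1-\kappa)\Gamma$ is the information exchange that no decomposition can remove. It also measures entanglement. A packet $\Phi$ colliding with $\psi$ creates the linear entropy of entanglement $1-\mathbb E|c|^2$, which lies between $\mathbb E(1-|c|)$ and twice that value.

The function $F$ is nonnegative, convex and 2-Lipschitz, and

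$$F(c)=\tfrac12|1-c|^2-\tfrac12(1-|c|)^2 .\tag{5}$$

We now reduce Eq. (4) to a problem at fixed energy. A *resolution* is a measure $\nu$ on unit vectors $\varphi\in\mathfrak h$ with $\int|\varphi\rangle\langle\varphi|\,d\nu=\mathbb 1$. Write $\langle B\rangle=\langle\varphi|B|\varphi\rangle$. The Cauchy–Schwarz inequality gives

$$\int|\langle B\rangle|^2d\nu\le\int\|B\varphi\|^2d\nu=\|B\|_2^2,\qquad \int|\langle B\rangle|\,d\nu\le\|B\|_1,\tag{6}$$

where the norms are the Hilbert–Schmidt and trace norms. Define

$$\gamma(E)=\tfrac12\mathbb E\|1-W_{xy}\|_2^2,\qquad a_\nu(E)=\mathbb E\!\int F(\langle W_{xy}\rangle)\,d\nu,\qquad a(E)=\sup_\nu a_\nu(E).$$

Then

$$\Gamma=\int f\gamma\,dE,\qquad \kappa\,\Gamma=\int f a\,dE .\tag{7}$$

The first identity follows from $1-\mathrm{Re}\langle W\rangle=\frac12\|(1-W)\varphi\|^2$.

For the second, note that $c_\Phi$ is an average, with weight $\|\Phi(E)\|^2$, of expectation values at fixed energy. By Eq. (3), the normalized vectors $\Phi(E)$, weighted by $\|\Phi(E)\|^2dN/f(E)$, form a resolution. Convexity of $F$ then gives $\kappa\Gamma\le\int fa\,dE$.

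Conversely, divide the energy axis into short intervals $\Delta$. In each one choose an energy $E_0$ and a nearly optimal $\nu$. Use the packets $g(E)\varphi$ with $|g|^2=f1_\Delta/\int_\Delta f$, arriving at the rate $(\int_\Delta f)\,\nu$. They satisfy Eq. (3). By Eq. (6), their contribution per unit flux differs from $a_\nu(E_0)$ by at most $2\,\mathbb E\sup_{E\in\Delta}\|W(E)-W(E_0)\|_1$. The same estimate shows that $a$ is continuous. Refining the partition gives the reverse inequality.

For lower bounds it is enough to find $\nu$ with $\int|\varphi\rangle\langle\varphi|\,d\nu\le\mathbb 1$. The missing positive operator is a sum of rank-one terms, and adding them cannot lower $a_\nu$.

## III. The share of phase averaging

### A. One dimension, and two sharp positions

We first show that $a(E)=\gamma(E)$ if and only if the operators $W_{xy}$, for $(x,y)$ in the support of $\mu$, commute. This is the counterpart, for our rates, of the separability criterion of [9].

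If they commute, the compact normal operators $W_{xy}-1$ have a common eigenbasis. In this resolution $|c|=1$, so $a=\gamma$.

For the converse, put $W=W_{xy}$, $W'=W_{x'y'}$, $c=\langle W\rangle$ and $c'=\langle W'\rangle$. We have $\|(W-c)\varphi\|^2=1-|c|^2\le2(1-|c|)$ and $[W,W']=[W-c,W'-c']$. Hence

$$\|[W,W']\varphi\|^2\le16\big[(1-|c|)+(1-|c'|)\big].$$

Integrating over $\nu$ and over two independent pairs gives

$$\gamma-a\ge\tfrac1{32}\,\mathbb E\,\|[W_{xy},W_{x'y'}]\|_2^2 .\tag{8}$$

The converse follows because $W_{xy}$ is continuous in $(x,y)$.

For two sharp positions only $1$, $W_{xy}$ and $W_{xy}^\dagger$ occur. They commute, so $\kappa=1$, in agreement with the qubit criterion of [8].

Now let $d=1$, and let the support of $|\psi|^2$ contain an interval, which we may take to surround the origin. Write $\omega=\sigma_3$ and $S^\dagger\sigma_3S=\mathbf n\cdot\boldsymbol\sigma$. Then $n_3$ is the transmission probability minus the reflection probability. With $\theta=ky$ and $\mathbf z=(0,0,1)$,

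$$W_{0y}=\cos^2\theta+n_3\sin^2\theta+i\big[\sin\theta\cos\theta\,(\mathbf z-\mathbf n)+\sin^2\theta\;\mathbf n\times\mathbf z\big]\cdot\boldsymbol\sigma .$$

Unless $\mathbf n=\pm\mathbf z$, the vectors $\mathbf z-\mathbf n$ and $\mathbf n\times\mathbf z$ are nonzero and orthogonal. The axis of $W_{0y}$ then turns with $y$, so these operators do not commute. If $\mathbf n=\mathbf z$, then $W_{xy}=1$. If $\mathbf n=-\mathbf z$, then $W_{xy}=e^{2ik(y-x)\sigma_3}$. This proves the first statement of the Introduction.

For the hard core, Eq. (7) gives $\Gamma=2\int f\,(1-\cos2kx_D)\,dE$ at separation $x_D$, which is the rate found in [5]. The residual measurement term of that work, $1-e^{-x_D^2/\sigma_g^2}$ for gas packets of width $\sigma_g$, is removed entirely by the optimization, for every tracer state.

### B. Narrow packets in three dimensions

Let the potential be central, and let $(x,y)=(R\xi,R\eta)$ with $R\to0$. We assume finite fourth moments and a nonzero matrix $\mathsf C=\mathbb E(\xi-\eta)(\xi-\eta)^{\mathsf T}$. This is the long-wavelength regime of Joos and Zeh [1].

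**Result.** *As $R\to0$, $\kappa\to\kappa_0\ge1/2$. If $\mathsf C$ is a multiple of the identity, then $\kappa_0<1$. If in addition only the s-wave is scattered, then $\kappa_0=1/2$.*

We start from $W_{xy}-1=S_x^\dagger(T_y-T_x)$. Taylor expansion gives

$$W_{xy}=1-i(y-x)\cdot Q+O\big(k^2(|x|+|y|)^2\|T\|_2\big),\qquad Q=k(S^\dagger\omega S-\omega),$$

with the error in Hilbert–Schmidt norm. The vector $Q$ is the momentum transfer. Moreover $1-|c|\le\frac12\|(1-W)\varphi\|^2$ and $\|1-W\|\le4k|x-y|$. The last term of Eq. (5) therefore contributes $O(R^4)$. By Eq. (6) and rotation invariance, uniformly in $\nu$,

$$a_\nu=\frac{R^2}2\int\langle Q\rangle^{\mathsf T}\mathsf C\,\langle Q\rangle\,d\nu+O(R^3),\qquad \gamma=\frac{R^2}{2}\,\frac{\mathrm{tr}\,\mathsf C}{3}\,q^2+O(R^3),\tag{9}$$

where $q^2=\sum_i\mathrm{Tr}\,Q_i^2$. The error constants grow at most polynomially in $k$. Hence the thermal limit $\kappa_0$ exists, and it suffices to prove the three claims at each energy with $q>0$.

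Let $\Pi_l$ project on angular momentum $l$. The operator $Q$ connects only neighboring $l$, and

$$\Pi_lQ\,\Pi_{l+1}=k\big(e^{2i(\delta_{l+1}-\delta_l)}-1\big)\Pi_l\,\omega\,\Pi_{l+1}.$$

The addition theorem gives $\sum_i\mathrm{Tr}(\Pi_l\omega_i\Pi_{l+1}\omega_i)=l+1$, so

$$q^2=8k^2\sum_l(l+1)\sin^2(\delta_{l+1}-\delta_l).\tag{10}$$

*Lower bound.* We use the ensemble with which Yu [10] proved a conjecture of Tóth and Petz [11] on the minimal averaged variance, and then average it over rotations.

Let $G$ be the matrix of $Q_3$ in the normalized zonal harmonics $Y_{l0}$ with $l\le L$. Its nonzero entries satisfy

$$|G_{l,l+1}|^2=\frac{4k^2(l+1)^2\sin^2(\delta_{l+1}-\delta_l)}{(2l+1)(2l+3)} .$$

Put $D=\mathrm{diag}(2l+1)$ and $Z_{ll'}=2\sqrt{D_lD_{l'}}\,G_{ll'}/(D_l+D_{l'})$. Then $DZ+ZD=2D^{1/2}GD^{1/2}$. Let $\chi_n$ be an orthonormal eigenbasis of $Z$, with eigenvalues $z_n$, and set

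$$w_n=\langle\chi_n|D|\chi_n\rangle,\qquad \varphi_n=D^{1/2}\chi_n/\sqrt{w_n}.$$

It follows that $\sum_nw_n|\varphi_n\rangle\langle\varphi_n|=D$ and $\langle\varphi_n|Q_3|\varphi_n\rangle=z_n$.

Give each $\varphi_n$ the weight $w_n$ and rotate it uniformly at random. By Schur's lemma the resulting measure $\nu$ resolves $\Pi_0+\dots+\Pi_L$. Since $|\langle Q\rangle|$ is invariant under rotations,

$$\int|\langle Q\rangle|^2d\nu\ge\mathrm{Tr}\,DZ^2=\sum_{l<L}\frac{4D_lD_{l+1}}{D_l+D_{l+1}}|G_{l,l+1}|^2=4k^2\sum_{l<L}(l+1)\sin^2(\delta_{l+1}-\delta_l).$$

As $L\to\infty$ this tends to $q^2/2$. Because $\nu$ is rotation invariant, the integral in Eq. (9) equals $\frac13\mathrm{tr}\,\mathsf C\int|\langle Q\rangle|^2d\nu$. Thus $\kappa_0\ge1/2$.

*Strict upper bound.* For isotropic $\mathsf C$ the share at fixed energy tends to $\sup_\nu\int|\langle Q\rangle|^2d\nu/q^2$. The argument leading to Eq. (8), with $\|Q_i\|\le2k$, gives

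$$\|[Q_1,Q_2]\|_2^2\le32k^2\Big(q^2-\int|\langle Q\rangle|^2d\nu\Big).$$

Suppose the commutator vanished. By rotation invariance all $Q_i$ would commute. Being compact, they would have a joint eigenvector with a nonzero vector of eigenvalues. Rotating this eigenvector would give $Q_3$ a continuum of eigenvalues, which is impossible. Thus $\kappa_0<1$.

*S-wave scattering.* With $p_l=\|\Pi_l\varphi\|^2$ we have $|\langle Q\rangle|^2\le\frac{16}3k^2\sin^2\!\delta_0\;p_0p_1$. Since $(3p_0-p_1)^2\ge0$,

$$16p_0p_1\le(p_0+p_1)(9p_0+p_1)\le9p_0+p_1 .$$

Every resolution has $\int p_0\,d\nu=1$ and $\int p_1\,d\nu=3$. Hence $\int|\langle Q\rangle|^2d\nu\le4k^2\sin^2\delta_0=q^2/2$, which matches the lower bound.

### C. Wide packets in three dimensions

The potential need no longer be central. Let $x=x_a+R\xi$ and $y=x_b+R\eta$, where $\xi$ and $\eta$ are independent with density $\rho_0$. We assume that $\rho_0$ is bounded below by a positive constant on the unit ball. We also assume $\rho_0(\xi)\le h(|\xi|)$, with $h$ bounded, nonincreasing and $\int_0^\infty rh(r)\,dr<\infty$. This covers a single Gaussian packet and a pair of Gaussian packets at any separation.

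**Result.** *There are constants $c_1,c_2>0$, independent of $x_a$ and $x_b$, such that for all large $R$*

$$\frac{c_1}R\le\kappa\le\frac{c_2}R .\tag{11}$$

The reason is that a gas wave of fixed energy cannot be intense throughout a large volume. We use the Stein–Tomas inequality with the optimal constant found by Foschi [12, Theorem 1.1]. In our normalization it states that, for every $g\in\mathfrak h$,

$$\int_{\mathbb R^3}|\langle e_x|g\rangle|^4dx\le\frac{\pi^2}{k^3}\|g\|^4,\tag{12}$$

with equality for $g=e_z$, $z\in\mathbb R^3$.

*Partial waves in a ball.* Let $s=kr\ge1$, $L=\lceil s+\sqrt s\,\rceil$ and $\Pi=\Pi_0+\dots+\Pi_L$. Then

$$\|(1-\Pi)e_x\|\le\zeta(s):=3s^{1/3}e^{-s^{1/6}}\qquad\text{for }|x|\le r .\tag{13}$$

To see this, expand $e_x$ in Chebyshev polynomials of $\omega\cdot x/|x|$. The terms of degree at most $L$ lie in the range of $\Pi$. The other coefficients have modulus $2|J_n(k|x|)|\le2e^{s\sinh\theta-n\theta}$ for any $\theta>0$, by a contour shift in Bessel's integral. Choose $\theta=s^{-1/3}$, so that $s(\sinh\theta-\theta)\le1/5$, and sum over $n>L$.

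*The basic estimate.* Define

$$U(x)=\langle\,|T_x|\,\rangle=\sum_n|\langle e_x|g_n\rangle|^2,\qquad g_n=|t_n|^{1/2}\bar v_n\varphi .$$

We claim that, for every resolution and every ball $B$ of radius $r$,

$$\int d\nu\int_BU^2dx\le\frac{\pi^2\tau^2r^2}{k}\,\Lambda(kr),\tag{14}$$

where $\Lambda$ is a universal bounded function with $\Lambda(s)\to1$ as $s\to\infty$.

Translations map resolutions to resolutions, so we may center $B$ at the origin. For $kr\le1$ the claim follows from $U\le\tau$ and $\int U\,d\nu\le\tau$.

For $kr\ge1$, replace $e_x$ in the definition of $U$ by $\Pi e_x$ or by $(1-\Pi)e_x$, and call the results $U_<$ and $U_>$. Then $U^{1/2}\le U_<^{1/2}+U_>^{1/2}$. By the triangle inequality and Eq. (12),

$$\int U_<^2\,dx\le\frac{\pi^2}{k^3}\Big(\sum_n\|\Pi g_n\|^2\Big)^2 .$$

By Eq. (1) the sum is at most $\tau$. Its integral over $\nu$ is at most $\tau(L+1)^2$, because the kernel of $\Pi$ equals $(L+1)^2$ on the diagonal. Thus

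$$\int d\nu\int U_<^2\,dx\le\frac{\pi^2\tau^2(L+1)^2}{k^3}.$$

On $B$, Eqs. (1) and (13) bound both $U_>$ and $\int U_>\,d\nu$ by $\tau\zeta^2$. Hence $\int d\nu\int_BU_>^2\,dx\le\tau^2\zeta^4|B|$. Minkowski's inequality in $L^4(d\nu\,dx)$ now gives Eq. (14) with

$$\Lambda(s)^{1/4}=\Big(\frac{L+1}s\Big)^{1/2}+\Big(\frac{4s}{3\pi}\Big)^{1/4}\zeta(s).$$

*Upper bound.* We have $W_{xy}-1=T_x^\dagger+T_y+T_x^\dagger T_y$. Since $T_x$ is normal with norm at most 2, $|\langle T_x\rangle|\le U(x)$ and $\|T_x\varphi\|^2\le2U(x)$. Therefore $|1-c|\le2[U(x)+U(y)]$, and Eq. (5) gives

$$F(c)\le4\big[U(x)^2+U(y)^2\big].$$

Write $h$ as a superposition of indicator functions of balls and apply Eq. (14) to each ball. For all $k$ and $R$ we obtain

$$a(E)\le\frac{16\pi^2\tau^2\sup\Lambda}{kR}\int_0^\infty rh(r)\,dr .\tag{15}$$

The right side is integrable against $f\,dE$.

The total rate, in contrast, stays finite. We have $\gamma=\|T\|_2^2-\mathrm{Re}\,\mathbb E\,\mathrm{Tr}\,T_x^\dagger T_y$, and

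$$|\mathbb E\,\mathrm{Tr}\,T_x^\dagger T_y|\le\iint|T(\omega,\omega')|^2\,\big|\hat\rho_0\big(kR(\omega-\omega')\big)\big|^2d\omega\,d\omega'\longrightarrow0$$

by the Riemann–Lebesgue lemma. So $\Gamma$ tends to the collision rate $\int f\|T\|_2^2\,dE$, uniformly in $x_a$ and $x_b$. This proves the upper bound in Eq. (11).

*A decomposition into focused waves.* The weight $\pi^{-1}(1-|x|^2)^{-1/2}$ on the unit ball has mass $\pi$. It has the classical property that its integral along every chord equals one. Given $\varepsilon>0$, choose a smooth radial $w\ge0$ below this weight, compactly supported in the open ball, with mass at least $\pi-\varepsilon$. We claim that, for large $s=kR$,

$$K=\frac{k^2}{\pi R}\int w(z/R)\,|e_z\rangle\langle e_z|\,dz\le1+\varepsilon .\tag{16}$$

The total weight in this integral lies between $s^2(1-\varepsilon/\pi)$ and $s^2$.

By the Funk–Hecke formula, the eigenvalue of $K$ at angular momentum $l$ is

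$$\lambda_l=\frac1{2\pi}\int_0^{2s}\hat w(p)\,P_l\Big(1-\frac{p^2}{2s^2}\Big)\,p\,dp,$$

where $\hat w$ is the three-dimensional Fourier transform of $w$. For $l>L$, Eq. (13) gives $\lambda_l\le s^2\zeta(s)^2\to0$.

Any sequence with $l\le L$ and $s\to\infty$ has a subsequence along which $l/s\to b\in[0,1]$. The Legendre polynomial then tends to $J_0(bp)$. For $b>0$ this is the Mehler–Heine formula [13, Theorem 8.1.1]. For $b=0$ it follows from $0\le1-P_l(u)\le l(l+1)(1-u)/2$. Since $|P_l|\le1$ and $\hat w$ decays rapidly,

$$\lambda_l\to\frac1{2\pi}\int_0^\infty\hat w(p)J_0(bp)\,p\,dp .$$

By Fourier inversion in the plane, this is the integral of $w$ along a line at distance $b$ from the origin. It is at most one, which proves Eq. (16).

*Lower bound.* Put $x_a=0$, and fix an energy with $S\ne1$. Let $v$ be one of the $v_n$, with eigenvalue $e^{i\theta}\ne1$ of $S$. By Eq. (1), $v$ is bounded.

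Use the states $\varphi_z=e_zv$ with the weight of Eq. (16), divided by $(1+\varepsilon)\|v\|_\infty^2$. Their projectors add up to at most $\mathbb 1$, and their total weight is of order $R^2$.

The overlap $c=\langle S_x\varphi_z|S_y\varphi_z\rangle$ depends only on $x-z$ and $y-z$. It tends to $e^{-i\theta}$ as $x-z\to0$ and $|y-z|\to\infty$, because $T$ is compact and $\bar e_{y-z}v$ tends weakly to zero. So there are $r_0$ and $r_1$, independent of $R$, such that

$$F(c)\ge\tfrac12(1-\cos\theta)\qquad\text{for }|x-z|<r_0,\ |y-z|>r_1 .$$

For each $z$ in the support of the weight and large $R$, this event has probability at least a constant times $R^{-3}$. Hence $\liminf R\,a(E)>0$, uniformly in $x_b$. Fatou's lemma completes the proof of Eq. (11).

### D. The sharp constant

**Result.** *Let only the s-wave be scattered, with $\sin\delta_0\ne0$, and let $|\psi|^2$ be uniform on a ball of radius $R$. Then, at fixed energy and as $R\to\infty$,*

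$$\frac{3\pi}4\cos^2\delta_0\le\liminf\,kR\,\frac a\gamma\le\limsup\,kR\,\frac a\gamma\le\frac{3\pi}4 .\tag{17}$$

Here $T=t_0|e_0\rangle\langle e_0|$, with $|t_0|^2=4\sin^2\delta_0=-2\,\mathrm{Re}\,t_0$ and $\tau=|t_0|$. Writing $u(x)=|\langle e_x|\varphi\rangle|^2$, we have

$$c-1=\bar t_0\,u(x)+t_0\,u(y)+|t_0|^2X,\qquad |X|^2=u(x)\,u(y)\,|\langle e_x|e_y\rangle|^2 .$$

Define

$$m_\nu=\int\mathbb E\,u(x)^2\,d\nu,\qquad \Omega=\mathbb E|\langle e_x|e_y\rangle|^2=\mathbb E\,\frac{\sin^2k|x-y|}{k^2|x-y|^2}=O\big((kR)^{-2}\big).$$

Then $\gamma=|t_0|^2(1-\Omega)$, and Eq. (14) gives $m_\nu\le3\pi\Lambda(kR)/(4kR)$.

Since $u\le1$ and $\int u\,d\nu=1$, we have $\int\mathbb E|X|^2d\nu\le\Omega$. Applying Eq. (6) to the operator $\mathbb E|e_x\rangle\langle e_x|$ gives $\int(\mathbb Eu)^2d\nu\le\Omega$. Therefore, uniformly in $\nu$ and up to errors $O((kR)^{-3/2})$,

$$\tfrac12\,\mathbb E\!\int|1-c|^2d\nu=|t_0|^2m_\nu,\qquad \tfrac12\,\mathbb E\!\int(1-\mathrm{Re}\,c)^2d\nu=|t_0|^2m_\nu\sin^2\delta_0 .$$

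We have $0\le1-|c|\le1-\mathrm{Re}\,c$. So Eq. (5) places $a_\nu/\gamma$ between $m_\nu\cos^2\delta_0$ and $m_\nu$, up to the same errors. This gives the upper bound in Eq. (17).

For the lower bound take the states $e_z$ with the weight of Eq. (16), divided by $1+\varepsilon$. Each focus $z$ lies at a distance of order $R$ from the boundary of the ball. The equality case of Eq. (12) then gives

$$m_\nu\ge\frac{(kR)^2(1-\varepsilon/\pi)}{1+\varepsilon}\cdot\frac{\pi^2/k^3}{4\pi R^3/3}\,\big(1-o(1)\big).$$

Letting $\varepsilon\to0$ proves Eq. (17).

For a contact interaction with scattering length $a_s$, $\tan\delta_0=-ka_s$. The bound (15) allows us to integrate Eq. (17) over the thermal flux. As $a_s\to0$, the weight $f\sin^2\delta_0\,dE$ becomes proportional to $k^3e^{-k^2/k_T^2}dk$, where $k_T=\sqrt{2m_g/\beta}$. Taking $R\to\infty$ and then $a_s\to0$, we find

$$k_TR\,\kappa\longrightarrow\frac{3\pi^{3/2}}8 .\tag{18}$$

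## IV. Conclusions about the mechanism of decoherence

Phase averaging explains all of the decoherence in the one-dimensional hard-core model of [5], where the incoming direction fixes the outgoing one. It also does so for two sharp positions in three dimensions.

For extended three-dimensional states it does not. For a narrow isotropic packet and s-wave scattering, exactly half of the rate is information exchange that cannot be removed. For wide packets this part approaches the whole rate, whatever the short-range interaction. The master equation can still be written as a sequence of random momentum kicks, but by Eq. (11) no assignment of incoming wave functions to the gas particles realizes it that way.

These statements concern recoil-free collisions with independent gas particles. We have not treated a finite mass ratio, or decompositions in which different gas particles are entangled before they collide.
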